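\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Sums of reciprocals of fractional parts by halving]{Sums of reciprocals of fractional parts:\\ a halving argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Fregoli's bound for the number of lattice points in the hyperbolic domains of multiplicative Diophantine approximation. The analysis of successive minima in the original proof is replaced by one induction, in which a set of lattice points is split into classes modulo $2$ and the largest class is halved. We also include short deductions of both of Fregoli's applications, one of which is the conjecture of Beresnevich, Haynes, and Velani on sums of reciprocals of fractional parts.
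\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting Points in Hyperbolic Domains}

Given real numbers $\alpha_1$ and $\alpha_2$, for how many positive integers $q\leq T$ does the inequality
$$\|q\alpha_1\|\cdot\|q\alpha_2\|<\varepsilon$$
hold? Here $\|x\|:=\min_{p\in\mb Z}|x+p|$. This question, a quantitative relative of the Littlewood Conjecture, was studied by Widmer \cite{Wid17}.

We are concerned with its analogue for a matrix $\bs L\in\mb R^{m\times n}$ with rows $L_1,\dotsc,L_m$. For $\varepsilon,R>0$ and $\bs T\in[1,+\infty)^n$ put
$$H(\varepsilon,R):=\left\{\bs x\in[-R,R]^m:|x_1\dotsm x_m|<\varepsilon\right\},$$
and let $M(\bs L,\varepsilon,R,\bs T)$ be the set of pairs $(\bs p,\bs q)\in\mb Z^m\times(\mb Z^n\setminus\{\bs 0\})$ such that
$$\bs L\bs q+\bs p\in H(\varepsilon,R)\quad\mbox{and}\quad|q_j|\leq T_j\ \mbox{ for }j=1,\dotsc,n.$$
Such pairs correspond to points of the lattice
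$$\Lambda_{\bs L}:=\left\{(\bs L\bs q+\bs p,\bs q):\bs p\in\mb Z^m,\ \bs q\in\mb Z^n\right\}\subset\mb R^{m+n},$$
which has covolume $1$. Throughout the paper we write $x^+:=\max\{|x|,1\}$ and
$$d:=m+n,\quad \bar T:=(T_1\dotsm T_n)^{1/n},\quad \Pi(\bs q):=\prod_{j=1}^nq_j^+,\quad D(\bs q):=\prod_{i=1}^m\|L_i\bs q\|.$$
The constants implied by $\ll$, $\gg$, $\asymp$, and $O(\cdot)$ depend only on $m$, $n$, and any parameter shown as a subscript.

\begin{definition}
Let $\phi:[0,+\infty)\to(0,1]$ be non-increasing. The matrix $\bs L$ is called $\phi$-multiplicatively badly approximable if
\begin{equation}
\label{eq:bad}
\Pi(\bs q)D(\bs q)\geq\phi\left(\Pi(\bs q)^{1/n}\right)\quad\mbox{for all }\bs q\in\mb Z^n\setminus\{\bs 0\}.
\end{equation}
\end{definition}

Our purpose is to give a simple proof of the main result of Fregoli's paper \cite{Fre23}.

\begin{theorem}
\label{thm:main}
If $\bs L\in\mb R^{m\times n}$ is $\phi$-multiplicatively badly approximable, $R^m/\varepsilon\geq e^m$, and $\bs T\in[1,+\infty)^n$, then
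$$\#M(\bs L,\varepsilon,R,\bs T)\ll(1+R)^{m}\log\left(\frac{R^m}{\varepsilon}\right)^{m-1}\left[\varepsilon\bar T^n+\left(\frac{\varepsilon\bar T^n}{\phi(\bar T)}\right)^{\frac{m+n-1}{m+n}}\right].$$
\end{theorem}

This is \cite[Theorem 1.2]{Fre23}, with the factor $(1+R)^{m+n-1}$ replaced by $(1+R)^m$, which is never larger. Equal side lengths $T_j$ had been treated in \cite{Fre21}; see also the preprint \cite{Fre21b} on aligned boxes. Two features of the bound matter in applications and account for its difficulty: it depends on $\bs T$ only through $\bar T$, and the last exponent is less than $1$.

\subsection{Sums of Reciprocals of Fractional Parts}

Theorem \ref{thm:main} was designed to estimate the sums
$$S(\bs L,\bs T):=\sum_{\bs q}\frac{1}{\Pi(\bs q)D(\bs q)}\quad\mbox{and}\quad\Sigma(\bs L,\bs T):=\sum_{\bs q}\frac{1}{D(\bs q)},$$
both taken over the non-zero $\bs q\in\mb Z^n$ with $0\leq q_j\leq T_j$ for all $j$. Let $\Log x:=\log\max\{x,e\}$.

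When $m=n=1$, Kruse \cite{Kru64} showed that the first sum almost surely has order $(\Log T)^2$. For one linear form in several variables, Schmidt \cite{Sch64} obtained a nearly sharp upper bound over cubes. Beresnevich, Haynes, and Velani proved lower bounds over general boxes and conjectured their almost sure sharpness \cite[Conjecture 1.1]{BHV20}. Fregoli \cite[Theorem 1.4]{Fre23} established the conjecture and its dual, that is, the cases $m=1$ and $n=1$ of the next statement. Allowing an arbitrary matrix lets us prove the two at once.

\begin{theorem}
\label{thm:BHV}
For almost every $\bs L\in\mb R^{m\times n}$ we have, uniformly in $\bs T\in[1,+\infty)^n$,
$$S(\bs L,\bs T)\asymp_{\bs L}(\Log\bar T)^m\Log T_1\dotsm\Log T_n.$$
\end{theorem}

The sums $\Sigma(\bs L,\bs T)$ were investigated by L\^e and Vaaler \cite{LV15}, whose upper bound requires $\phi$ to be constant. The following extension is \cite[Theorem 1.5]{Fre23}. We recall its deduction in Appendix \ref{sec:LV}.

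\begin{theorem}
\label{thm:LV}
If $\bs L\in\mb R^{m\times n}$ is $\phi$-multiplicatively badly approximable and $\bs T\in[1,+\infty)^n$ satisfies $\bar T\geq2$, then
$$\Sigma(\bs L,\bs T)\ll\bar T^n\log\left(\frac{\bar T}{\phi(\bar T)}\right)^m+\frac{\bar T^n}{\phi(\bar T)}\log\left(\frac{\bar T}{\phi(\bar T)}\right)^{m-1}.$$
\end{theorem}

\subsection{Methods}

As in \cite{Wid17,Fre21,Fre23}, we first cover $H(\varepsilon,R)$ by boxes. The real work is to count the points of $\Lambda_{\bs L}$ in one box. In \cite[Sections 3--5]{Fre23}, this is done by estimating all the partial products of the successive minima of a rescaled lattice. Because some of the coordinates $q_j$ of a short vector may vanish, that proof needs a reduced basis with nested supports, and arithmetic-geometric mean inequalities with recursively defined weights.

We argue with the set $A$ of lattice points itself. Suppose that exactly $k$ coordinates are non-constant on $A$. If $A$ has affine dimension $k$, its cardinality is bounded by a volume. If not, $A$ meets at most $2^{k-1}$ classes modulo $2\Lambda_{\bs L}$. We then keep the largest class, translate it to the origin, and divide it by $2$. This costs a factor of at most $2^{k-1}$ in cardinality and gains a factor $2^k$ in volume. Since
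$$\frac{k-1}{k}\leq\frac{d-1}{d},$$
a bound with exponent $(d-1)/d$ is preserved, whichever coordinates vanish. The Diophantine hypothesis is needed only when few points remain. The resulting proof of Theorem \ref{thm:main}, in Sections \ref{sec:cover}--\ref{sec:halving}, uses nothing about lattices beyond rank, index, and covolume.

The individual ingredients are classical. The volume bound is a weak form of an inequality of Blichfeldt \cite{Bli21}, and sorting lattice points by parity goes back to Minkowski \cite{Min10}. Applying (\ref{eq:bad}) to the difference of two points is the familiar gap principle, used for related sums by Huang and Liu \cite{HL18}. Blichfeldt's inequality was applied to Bohr sets by Chow and Technau \cite[Section 2]{CT24}, and Alsetri and Shao \cite[Section 3]{AS25} bound Bohr sets in terms of the dimension that they span. These last two works use successive minima and a condition on the dual lattice.

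For Theorem \ref{thm:BHV} we retain Fregoli's division of the sum into three ranges. We also follow Bj\"orklund, Fregoli, and Gorodnik \cite[Appendix A]{Fre23} in treating the middle range by a first moment. Since $S(\bs L,\bs T)$ is monotone in each $T_j$, a sparse family of boxes suffices, and their adaptation of the Cassels--Schmidt method can be dispensed with.

\section{Coverings}
\label{sec:cover}

All boxes in this paper have sides parallel to the axes. The following dyadic covering takes the place of the tessellation in \cite[Proposition 2.1]{Fre23}.

\begin{lem}
\label{lem:cover}
If $\lambda:=\log(R^m/\varepsilon)\geq m$, then $H(\varepsilon,R)$ is covered by at most $\lambda^{m-1}$ boxes, each of volume at most $2^me^{m+1}\varepsilon$.
\end{lem}

\begin{proof}
Put $K:=\lfloor\lambda\rfloor-m\geq0$, and take the boxes $\prod_i[-Re^{-k_i},Re^{-k_i}]$, where $k_1,\dotsc,k_m$ are non-negative integers with sum $K$. There are at most $(K+1)^{m-1}\leq\lambda^{m-1}$ of them, and each has volume $2^me^{\lambda-K}\varepsilon\leq2^me^{m+1}\varepsilon$.

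Let $\bs x\in H(\varepsilon,R)$. If some $x_i$ vanishes, then $\bs x$ lies in the box with $k_i=K$. Otherwise the non-negative integers $\lfloor\log(R/|x_i|)\rfloor$ have sum greater than $\lambda-m\geq K$. Decreasing them until their sum is $K$ gives a box that contains $\bs x$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

In this section and the next, fix $\bs L$ and $\bs T$ as in the theorem and put $\kappa:=\phi(\bar T)$. If $|q_j|\leq T_j$ for all $j$, then $\Pi(\bs q)\leq\bar T^n$. Hence (\ref{eq:bad}) gives
\begin{equation}
\label{eq:gap}
|x_1\dotsm x_m|\,\Pi(\bs q)\geq\kappa
\end{equation}
for every $(\bs x,\bs q)\in\Lambda_{\bs L}$ with $\bs q\neq\bs 0$ and $|q_j|\leq T_j$ for all $j$.

The \emph{widths} of a finite non-empty set $A$ of vectors are the numbers
$$w_i=w_i(A):=\max_{\bs u,\bs v\in A}|u_i-v_i|.$$
When $A\subset\Lambda_{\bs L}$, the last $n$ widths are integers. We call such a set \emph{narrow} if $w_i<1$ for $i=1,\dotsc,m$ and $w_{m+j}\leq T_j$ for $j=1,\dotsc,n$, and we define
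$$V(A):=w_1\dotsm w_m\,(2w_{m+1})^+\dotsm(2w_{m+n})^+.$$
The factors $2$ ensure that $V$ registers the drop of an integer width from $1$ to $0$. The heart of the matter is the next estimate, which is proved in Section \ref{sec:halving}.

\begin{prop}
\label{prop:narrow}
Every narrow set $A\subset\Lambda_{\bs L}$ with at least two points satisfies
$$\#A\leq(d+1)^d\max\left\{V(A),\left(\frac{V(A)}{\kappa}\right)^{1-1/d}\right\}.$$
\end{prop}

To deduce the theorem, we may assume that $M:=M(\bs L,\varepsilon,R,\bs T)$ is non-empty. Then $\varepsilon\bar T^n\geq\kappa$ by (\ref{eq:gap}). Cover $H(\varepsilon,R)$ by the boxes of Lemma \ref{lem:cover}, and also by at most $(2R+1)^m$ half-open unit cubes. Sort the points $(\bs x,\bs q)=(\bs L\bs q+\bs p,\bs q)$, for $(\bs p,\bs q)\in M$, according to a box and a cube containing $\bs x$ and a closed orthant containing $\bs q$. This produces at most
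$$2^n(2R+1)^m\log(R^m/\varepsilon)^{m-1}$$
non-empty sets $A$, each of which is narrow and has $V(A)\ll\varepsilon\bar T^n$. Each of them satisfies
$$\#A\ll\varepsilon\bar T^n+\left(\varepsilon\bar T^n/\kappa\right)^{1-1/d},$$
by Proposition \ref{prop:narrow} if $\#A\geq2$, and because $\varepsilon\bar T^n\geq\kappa$ if $\#A=1$. Adding these bounds proves Theorem \ref{thm:main}.\qed

\section{Proof of Proposition \ref{prop:narrow}}
\label{sec:halving}

\subsection{Sets of Full Dimension}

We first prove the form of Blichfeldt's inequality that we need.

\begin{lem}
\label{lem:full}
Let $\Lambda\subset\mb R^k$ be a lattice of covolume $1$. If a finite set $A\subset\Lambda$ contains $\bs 0$ and spans $\mb R^k$, then
$$\#A\leq(k+1)^kw_1(A)\dotsm w_k(A).$$
\end{lem}

\begin{proof}
Choose linearly independent $\bs v^1,\dotsc,\bs v^k\in A$. They generate a sublattice $\Gamma\subset\Lambda$ of index $\vol P$, where $P:=\{\sum_st_s\bs v^s:0\leq t_s<1\}$. Some coset of $\Gamma$ therefore contains at least $\#A/\vol P$ points of $A$. The translates of $P$ by these points are disjoint, so $\#A\leq\vol(A+P)$. Since $|v_i^s|\leq w_i(A)$ for all $i$ and $s$, the set $A+P$ lies in a box with side lengths $(k+1)w_i(A)$.
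\end{proof}

\subsection{Proof}

Let $(\bs x,\bs q)$ be the difference of two distinct points of $A$. If $\bs q$ were $\bs 0$, then $\bs x$ would be a non-zero integer vector, which is impossible as $w_1,\dotsc,w_m<1$. So (\ref{eq:gap}) applies, and it yields
$$V(A)\geq\kappa.$$
In particular, $w_1,\dotsc,w_m$ are positive, and the proposition holds whenever $\#A\leq2^d$.

We now use strong induction on the positive integer $w_{m+1}+\dotsb+w_{m+n}$. We may assume that $\#A>2^d$ and, after a translation, that $\bs 0\in A$. Let $k\leq d$ be the number of non-zero widths. Then $A$ lies in the $k$-dimensional coordinate subspace
$$E:=\{\bs v\in\mb R^d:v_{m+j}=0\mbox{ whenever }w_{m+j}=0\}.$$

Suppose first that $A$ spans $E$. The lattice $\Lambda_{\bs L}\cap E$ has covolume $1$ in $E$, since it is a copy of $\Lambda_{\bs L'}$, where $\bs L'$ consists of the columns $j$ of $\bs L$ with $w_{m+j}\neq0$. The product of the non-zero widths is at most $V(A)$, so Lemma \ref{lem:full} gives $\#A\leq(d+1)^dV(A)$, as required.

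Suppose instead that $A$ does not span $E$. Then $A$ generates a subgroup $\Gamma\subset\Lambda_{\bs L}$ of rank at most $k-1$, and $\Gamma/2\Gamma$ has at most $2^{k-1}$ elements. Choose a class $\bs a+2\Gamma$ containing as many points of $A$ as possible, and put
$$A':=\left\{\tfrac12(\bs v-\bs a):\bs v\in A\cap(\bs a+2\Gamma)\right\}\subset\Lambda_{\bs L}.$$
Then $\#A'\geq2^{1-k}\#A>2$, and the widths of $A'$ satisfy $w_i'\leq w_i/2$. Thus $A'$ is narrow and the inductive hypothesis applies to it. Moreover, if $w_{m+j}\neq0$, then $w_{m+j}\geq1$ and
$$(2w'_{m+j})^+\leq w_{m+j}=\tfrac12(2w_{m+j})^+.$$
Hence each of the $k$ factors of $V(A)$ that come from non-zero widths is at least halved, while the other factors remain equal to $1$. It follows that $V(A')\leq2^{-k}V(A)$, and so
$$\#A\leq2^{k-1}\#A'\leq(d+1)^d\max\left\{\frac{V(A)}{2},\ 2^{k/d-1}\left(\frac{V(A)}{\kappa}\right)^{1-1/d}\right\}.$$
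As $k\leq d$, this closes the induction.\qed

\section{Proof of Theorem \ref{thm:BHV}}
\label{sec:BHV}

Both applications use Theorem \ref{thm:main} with $R=e$ and $\varepsilon=e^{-k}$, where $k\geq0$. For a $\phi$-multiplicatively badly approximable matrix, it gives
\begin{multline}
\label{eq:count}
\#\left\{\bs q\in\mb Z^n\setminus\{\bs 0\}:|q_j|\leq T_j\mbox{ for all }j,\ D(\bs q)<e^{-k}\right\}\\
\ll(k+1)^{m-1}\left[e^{-k}\bar T^n+\left(\frac{e^{-k}\bar T^n}{\phi(\bar T)}\right)^{1-1/d}\right].
\end{multline}

By periodicity we may take $\bs L\in[0,1)^{m\times n}$, and we let $\mu$ be Lebesgue measure on this cube. We begin with the upper bound. Rounding $T_j$ up to the next number of the form $\exp(2^{s_j})$, with $s_j\in\mb Z_{\geq0}$, does not decrease $S(\bs L,\bs T)$ and at most doubles $\Log T_j$. It is therefore enough to consider $T_j=\exp(2^{s_j})$ and to prove that
$$S(\bs L,\bs T)\ll_{\bs L}\ell^mG,\quad\mbox{where}\quad\ell:=\sum_{j=1}^n2^{s_j},\quad G:=\prod_{j=1}^n2^{s_j}.$$
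Note that $\Log\Pi(\bs q)\leq\ell$ for every $\bs q$ in the sum. Put $W(\bs q):=\Pi(\bs q)D(\bs q)$, and write $S(\bs L,\bs T)=S_1+S_2+S_3$, where the three parts correspond to the ranges
$$W(\bs q)<\ell^{-d},\qquad\ell^{-d}\leq W(\bs q)<\ell^{d^2},\qquad W(\bs q)\geq\ell^{d^2}.$$

\subsection{Estimating the Sum $S_1$}

For fixed $\bs q\neq\bs 0$, the vector $\bs L\bs q$ is uniformly distributed modulo $\mb Z^m$ with respect to $\mu$. So Lemma \ref{lem:cover}, with $R=e$, implies that
\begin{equation}
\label{eq:measure}
\mu\{\bs L:D(\bs q)<\varepsilon\}\ll\varepsilon\,(\Log(1/\varepsilon))^{m-1}\quad\mbox{for }0<\varepsilon\leq1.
\end{equation}
The event $W(\bs q)<(\Log\Pi(\bs q))^{-d}$ thus has measure
$$\ll\frac{1}{\Pi(\bs q)(\Log\Pi(\bs q))^{n+1}}\leq\prod_{j=1}^n\frac{1}{q_j^+(\Log q_j^+)^{1+1/n}},$$
which is summable over $\bs q$. By the Borel--Cantelli Lemma, almost every $\bs L$ belongs to only finitely many of these events. Also, almost surely no $W(\bs q)$ vanishes. For such $\bs L$, the terms of $S_1$ come from a fixed finite set, whence $S_1\ll_{\bs L}1$. In addition, $\bs L$ is $\phi$-multiplicatively badly approximable with
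\begin{equation}
\label{eq:phi}
\phi(x)=c_{\bs L}(\Log(x^n))^{-d}\quad\mbox{for some }c_{\bs L}\in(0,1].
\end{equation}

\subsection{Estimating the Sum $S_3$}

Group the vectors $\bs q$ in $S_3$ according to the integers $h_1,\dotsc,h_n,k$ defined by
$$e^{h_j-1}<q_j^+\leq e^{h_j}\quad\mbox{and}\quad e^{-k-1}\leq D(\bs q)<e^{-k}.$$
Here $0\leq h_j\leq2^{s_j}$, and $0\leq k<\ell$ because $1>D(\bs q)\geq1/\Pi(\bs q)\geq e^{-\ell}$. So there are $O(\ell G)$ groups. Fix a non-empty group and put $U:=e^{h_1+\dotsb+h_n-k}$. Its members satisfy $e^{-n-1}U\leq W(\bs q)<U$, and in particular $U\geq\ell^{d^2}$. By (\ref{eq:phi}) and (\ref{eq:count}), applied with $e^{h_j}$ in place of $T_j$, the size of the group is
$$\ll_{\bs L}\ell^{m-1}\left[U+(U\ell^d)^{1-1/d}\right]=\ell^{m-1}U\left[1+\ell^{d-1}U^{-1/d}\right]\leq2\ell^{m-1}U.$$
Each group therefore contributes $O_{\bs L}(\ell^{m-1})$, and $S_3\ll_{\bs L}\ell^mG$.

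\subsection{Estimating the Sum $S_2$}

For fixed $\bs q$, the condition defining $S_2$ confines $D(\bs q)$ to $O(\Log\ell)$ intervals $[e^{-k-1},e^{-k})$, all with $0\leq k\ll\ell$. By (\ref{eq:measure}), each interval contributes $O(\ell^{m-1}/\Pi(\bs q))$ to the integral of $1/W(\bs q)$. Since $\sum_{\bs q}1/\Pi(\bs q)\ll G$, we find that
$$\int\frac{S_2}{\ell^mG}\,d\mu\ll\frac{\Log\ell}{\ell}\ll\ell^{-1/2}\leq2^{-(s_1+\dotsb+s_n)/(2n)}.$$
The right-hand side is summable over $\bs s\in\mb Z_{\geq0}^n$. Hence, for almost every $\bs L$, the series $\sum_{\bs s}S_2/(\ell^mG)$ converges, and its terms are bounded. This gives $S_2\ll_{\bs L}\ell^mG$ and proves the upper bound.

\subsection{Completion of Proof}

For the lower bound, equidistribution in a single variable is enough. We use the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT97}: for points $\bs x_1,\dotsc,\bs x_N\in\mb R^m$, a half-open box $B\subset[0,1)^m$, and an integer $Q\geq1$,
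$$\big|\#\{t:\bs x_t\in B+\mb Z^m\}-N\vol B\big|\ll\frac NQ+\sum_{\substack{\bs h\in\mb Z^m\\0<|\bs h|_\infty\leq Q}}\frac{\left|\sum_{t=1}^Ne^{2\pi i\bs h\cdot\bs x_t}\right|}{h_1^+\dotsm h_m^+}.$$
By the Borel--Cantelli Lemma, for almost every $\bs L$ each column $\bs\theta$ of $\bs L$ satisfies $\|\bs h\cdot\bs\theta\|\gg_{\bs L}|\bs h|_\infty^{-m-1}$ for all $\bs h\in\mb Z^m\setminus\{\bs 0\}$.

Let $\bs T\in[1,+\infty)^n$ be arbitrary. By symmetry we may assume that $T_1=\max_jT_j$. Fix $q_2,\dotsc,q_n$, and apply the inequality to the points $\bs L\bs q$ with $N<q_1\leq2N$. The exponential sums are geometric progressions of size $O_{\bs L}(Q^{m+1})$. With $\delta:=1/(2m+2)$ and $Q:=\lceil N^\delta\rceil$, the right-hand side is therefore $O_{\bs L}(N^{1-\delta})$, uniformly in $q_2,\dotsc,q_n$.

Now consider the disjoint boxes
$$B=\prod_{i=1}^m\left[2^{-k_i},2^{1-k_i}\right),\qquad k_i\in\mb Z,\quad1\leq k_i\leq\frac{\delta}{2m}\log_2N.$$
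Each has volume at least $N^{-\delta/2}$. For $N\geq N_0(\bs L)$ there are $\gg(\log N)^m$ of these boxes, and each contains at least $\frac12N\vol B$ of our points modulo $\mb Z^m$. The points in $B$ satisfy $D(\bs q)\leq2^m\vol B$, so that
$$\sum_{N<q_1\leq2N}\frac{1}{q_1D(\bs q)}\gg(\log N)^m.$$
Sum this over the powers of two $N\in[N_0(\bs L),T_1/2]$, and then over $q_2,\dotsc,q_n$ with weights $1/(q_2^+\dotsm q_n^+)$. If $T_1$ is large enough in terms of $\bs L$, we obtain
$$S(\bs L,\bs T)\gg_{\bs L}(\Log T_1)^{m+1}\Log T_2\dotsm\Log T_n.$$
For bounded $T_1$ the same estimate holds, because the term $\bs q=(1,0,\dotsc,0)$ is at least $1$. As $T_1\geq\bar T$, Theorem \ref{thm:BHV} follows.\qed

\appendix

\section{Proof of Theorem \ref{thm:LV}}
\label{sec:LV}

We use the same dyadic summation as \cite[Appendix B]{Fre23}. Put $\kappa:=\phi(\bar T)$ and $K:=\log(\bar T^n/\kappa)$, so that $\log2\leq K\leq n\log(\bar T/\kappa)$. By (\ref{eq:bad}), every $\bs q$ in the sum satisfies $e^{-K}\leq D(\bs q)<1$. Grouping the terms with $e^{-k-1}\leq D(\bs q)<e^{-k}$ and applying (\ref{eq:count}), we get
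\begin{align*}
\Sigma(\bs L,\bs T)&\ll K^{m-1}\sum_{0\leq k\leq K}\left[\bar T^n+e^{k/d}\left(\frac{\bar T^n}{\kappa}\right)^{1-1/d}\right]\\
&\ll K^m\bar T^n+K^{m-1}\frac{\bar T^n}{\kappa},
\end{align*}
which is the asserted bound.\qed

\begin{thebibliography}{BHV20}

\bibitem[AS25]{AS25}
A. Alsetri and X. Shao, \emph{Burgess-type character sum estimates over generalized arithmetic progressions of rank $2$}, arXiv:2509.07765 (2025).

\bibitem[BHV20]{BHV20}
V. Beresnevich, A. Haynes, and S. Velani, \emph{Sums of reciprocals of fractional parts and multiplicative Diophantine approximation}, Mem. Amer. Math. Soc. \textbf{263} (2020), no. 1276.

\bibitem[Bli21]{Bli21}
H. F. Blichfeldt, \emph{Notes on geometry of numbers}, Bull. Amer. Math. Soc. \textbf{27} (1921), 150--153.

\bibitem[CT24]{CT24}
S. Chow and N. Technau, \emph{Smooth discrepancy and Littlewood's conjecture}, arXiv:2409.17006 (2024).

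\bibitem[DT97]{DT97}
M. Drmota and R. F. Tichy, \emph{Sequences, Discrepancies and Applications}, Lecture Notes in Math. 1651, Springer, 1997.

\bibitem[Fre21a]{Fre21}
R. Fregoli, \emph{On a counting theorem for weakly admissible lattices}, Int. Math. Res. Not. (2021), no. 10, 7850--7884.

\bibitem[Fre21b]{Fre21b}
R. Fregoli, \emph{Sums of reciprocals of fractional parts over aligned boxes}, arXiv:2101.11094 (2021).

\bibitem[Fre23]{Fre23}
R. Fregoli, \emph{Sums of reciprocals of fractional parts II}, with an appendix by M. Bj\"orklund, R. Fregoli, and A. Gorodnik, arXiv:2304.02566 (2023).

\bibitem[HL18]{HL18}
J.-J. Huang and J. J. Liu, \emph{Simultaneous approximation on affine subspaces}, arXiv:1811.06531 (2018).

\bibitem[Kru64]{Kru64}
A. H. Kruse, \emph{Estimates of $\sum_{k=1}^Nk^{-s}\langle kx\rangle^{-t}$}, Theorem 6(b), as cited in \cite{Fre23}.

\bibitem[LV15]{LV15}
T. H. L\^e and J. D. Vaaler, \emph{Sums of products of fractional parts}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 561--590.

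\bibitem[Min10]{Min10}
H. Minkowski, \emph{Geometrie der Zahlen}, Teubner, Leipzig, 1910.

\bibitem[Sch64]{Sch64}
W. M. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. \textbf{110} (1964), 493--518.

\bibitem[Wid17]{Wid17}
M. Widmer, \emph{Asymptotic Diophantine approximation: the multiplicative case}, Ramanujan J. \textbf{43} (2017), 83--93.

\end{thebibliography}

\end{document}
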